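# Large deviations for fully coupled slow–fast stochastic reaction–diffusion equations at the speed of the fast motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large deviation principle for slow–fast stochastic reaction–diffusion systems in the regimes where deviations of the fast motion contribute at leading order. These include the critical regime, in which the noise intensity and the ratio of time scales are comparable, and the case of no noise in the slow equation. The principle holds jointly for the slow path and the occupation measure of the fast motion. All coefficients may depend on both variables, the slow noise may degenerate arbitrarily, and the fast equation need not be contractive.

## 1. Introduction

Consider the system

$$
\begin{aligned}
\partial_tX&=A_1X+f(\xi,X,Y)+\sqrt\varepsilon\,\sigma_1(\xi,X,Y)\dot W_1,\\
\partial_tY&=\delta^{-1}\big[A_2Y+g(\xi,X,Y)\big]+\delta^{-1/2}\sigma_2(\xi,X,Y)\dot W_2,
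\end{aligned}\tag{1}
$$

where $\dot W_1,\dot W_2$ are independent space-time white noises. As $\varepsilon,\delta\to0$, the typical behaviour of $X$ is described by an averaged equation [7]. Its large deviations depend on $\kappa=\lim\varepsilon/\delta$. Following [13], we distinguish Regime 1 ($\kappa=\infty$), Regime 2 ($0<\kappa<\infty$) and Regime 3 ($\kappa=0$). In Regime 1 the fast motion stays in local equilibrium during a large deviation of $X$. In the other two regimes it does not.

### Previous results

In finite dimensions, the large deviation principle (LDP) in Regimes 2 and 3 goes back to Freidlin [12], Liptser [20] and Veretennikov [26]; see also [23]. Liptser introduced the joint LDP for the slow path and the occupation measure. Puhalskii [21] proved it for fully coupled diffusions whose slow noise is either absent or uniformly nondegenerate. His proof uses Lebesgue densities and elliptic regularity. Budhiraja, Dupuis and Ganguly [5] allow degenerate slow noise when the fast motion is a finite-state chain.

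For infinite-dimensional fast motions, the following is known.

- Hu, Salins and Spiliopoulos [17] prove an LDP for (1) in Regime 1, under a smallness condition that makes the fast equation contractive. They leave the other regimes for future work. The extensions [16, 24] also concern Regime 1.
- Gasteratos, Salins and Spiliopoulos [13] prove a *moderate* deviation principle in Regimes 1 and 2, for $\sigma_2\equiv1$ and a contractive fast equation. They note that the LDP in Regime 2 remains open.
- Ioffe [18] treats fast random forcing that does not depend on the slow variable.
- Wang, Roberts and Duan [27] consider $\varepsilon=0$, additive trace-class noise and a contractive fast equation, and state an LDP with a Gaussian action. Hypothesis H5 of the arXiv version requires a Hilbert–Schmidt operator to be bounded below, which is impossible in infinite dimensions. A formal derivation of the generally non-Gaussian action appears in [1].

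Related work concerns singular limits of control problems in Hilbert spaces [14, 25], occupation measures of a single equation with vanishing noise [3], and moderate deviations in a fast Markovian environment [22].

### What is new

We prove the LDP for (1) in Regimes 2 and 3, jointly with the occupation measure (Theorem 1), and identify the Hamiltonian of the slow variable (Theorem 2). To our knowledge, this was open even for $\sigma_2\equiv1$ and a contractive fast equation. We need neither restriction. We also impose no nondegeneracy on $\sigma_1$, so the dichotomy in [21] is not needed here.

We do not treat correlated noises, spatially coloured noise, or non-Lipschitz coefficients.

### Method

We follow the scheme of [13]. One writes the Laplace functional as a control problem and describes its limit by a path and an occupation measure. The effect of the fast motion is read off from the frozen equation. Nearly optimal controls are then built along an auxiliary fast process whose slow variable is piecewise frozen.

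In [13] the fast control is asymptotically small and the fast equation contracts, so the true fast process follows the auxiliary one by itself. Both properties fail here. We replace the linear Kolmogorov equation of [13] by the growth rate of a Feynman–Kac semigroup, and we add two ingredients.

1. A linear feedback, included in the control, forces the true fast process to follow the auxiliary one. This device comes from asymptotic coupling [15, 19].
2. Nearly optimal fast controls cannot concentrate their energy (Lemma 8). This lets us transfer a control from one noise coefficient to another at no extra cost. The lemma is analogous to equi-integrability results in the calculus of variations [11].

## 2. Results

Let $\mathcal O$ be a standard Borel space with a finite measure $d\xi$, and let $H=L^2(\mathcal O)$, with norm $\|\cdot\|$. We assume the following.

**(A)** $A_1,A_2$ are self-adjoint and nonpositive on $H$. For some $\vartheta\in(0,\frac12)$, the semigroups $S_i(t)=e^{tA_i}$ satisfy

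$$\|S_i(t)a\|\le Ct^{-\vartheta}\|a\|_{L^1},\qquad 0<t\le1,\ a\in H.\tag{2}$$

**(B)** The Borel functions $f,g,\sigma_1,\sigma_2:\mathcal O\times\mathbb R^2\to\mathbb R$ are Lipschitz in their last two arguments, uniformly in $\xi$. Moreover $f(\cdot,0,0),g(\cdot,0,0)\in H$, the functions $\sigma_1,\sigma_2$ are bounded, and $\inf\sigma_2>0$.

For $x,y\in H$, write $F(x,y)$, $G(x,y)$, $\sigma_i(x,y)$ for the elements of $H$ obtained by composing $f,g,\sigma_i$ with $(x,y)$.

**(C)** Let $\lambda$ be the bottom of the spectrum of $-A_2$. For some $\lambda'<\lambda$,

$$\langle G(x,y),y\rangle\le\lambda'\|y\|^2+C(1+\|x\|^2),\qquad x,y\in H.\tag{3}$$

Condition (A) holds with $\vartheta=1/4$ for the second-order operators on an interval used in [13]. It also holds for $-(-\Delta)^s$ on the $d$-dimensional torus when $2s>d$. Condition (C) holds whenever the Lipschitz constant of $g$ in $y$ is less than $\lambda$. Thus (A)–(C) cover the hypotheses of the moderate deviation theorem of [13]. They also allow multistable fast dynamics, such as $g=a\sin y+x$ with the Dirichlet Laplacian and arbitrary $a$.

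Fix $T>0$. Let $\varepsilon=\varepsilon(\delta)\ge0$ and deterministic initial data $x_\delta,y_\delta\in H$ satisfy

$$\varepsilon/\delta\to\kappa\in[0,\infty),\qquad x_\delta\to x_0,\qquad \delta\|y_\delta\|^2\to0 .$$

Let $(X^\delta,Y^\delta)$ be the mild solution of (1). Let $\mathcal M$ be the Polish space of measures $\mu=\mu_t(dy)\,dt$ on $[0,T]\times H$ with $\mu_t\in\mathcal P(H)$, under weak convergence. Define $\mu^\delta\in\mathcal M$ and $Z^\delta$ by

$$\mu^\delta(V)=\int_0^TV(t,Y^\delta_t)\,dt,\qquad Z^\delta=(X^\delta,\mu^\delta).$$

We write $BL$ for the bounded Lipschitz functions, and $V_t=V(t,\cdot)$.

The frozen fast process $Y^{x,y}$ solves $dY=[A_2Y+G(x,Y)]\,ds+\sigma_2(x,Y)\,dW$ with $Y_0=y$. For $V\in BL(H)$ put

$$\Lambda_R(x,V)=\frac1R\log\sup_{y\in H}\mathbb E\exp\int_0^RV(Y^{x,y}_s)\,ds,\qquad \Lambda=\lim_{R\to\infty}\Lambda_R=\inf_{R\geq 1}\Lambda_R.\tag{4}$$

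The limit exists and equals the infimum by subadditivity. The Donsker–Varadhan functional of the frozen process (compare [10]) is

$$J(x,\nu)=\sup_{V\in BL(H)}\big[\nu(V)-\Lambda(x,V)\big]\ge0,\qquad \nu\in\mathcal P(H).\tag{5}$$

Set

$$\mathcal J(\varphi,\mu)=\int_0^TJ(\varphi_t,\mu_t)\,dt,\qquad \bar F(x,\nu)=\int F(x,y)\,\nu(dy),\qquad \bar\sigma(x,\nu)=\Big(\int\sigma_1(x,y)^2\,\nu(dy)\Big)^{1/2},$$

where the square root is taken pointwise in $\xi$. By (18) below, $\mathcal J(\varphi,\mu)<\infty$ implies $\int\|y\|^2d\mu<\infty$. In that case let $\mathcal Q(\varphi,\mu)$ be the infimum of $\frac12\int_0^T\|h_t\|^2dt$ over all $h\in L^2(0,T;H)$ such that

$$\varphi_t=S_1(t)x_0+\int_0^tS_1(t-s)\big[\bar F(\varphi_s,\mu_s)+\sqrt\kappa\,\bar\sigma(\varphi_s,\mu_s)h_s\big]ds,\qquad t\le T,\tag{6}$$

with $\inf\varnothing=\infty$. Finally, let

$$I=\mathcal J+\mathcal Q,\qquad\text{with } I=\infty\text{ when }\mathcal J=\infty.\tag{7}$$

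**Theorem 1.** *Under (A)–(C), $Z^\delta$ satisfies the LDP in $C([0,T];H)\times\mathcal M$ with speed $1/\delta$ and good rate function $I$.*

**Theorem 2.** *Under (A)–(C), for all $x,p,y\in H$ the limit*

$$\mathcal H(x,p)=\lim_{R\to\infty}\frac1R\log\mathbb E\exp\int_0^R\Big[\langle p,F(x,Y_s^{x,y})\rangle+\frac\kappa2\|\sigma_1(x,Y_s^{x,y})p\|^2\Big]ds\tag{8}$$

*exists, is finite, and does not depend on $y$. Let $L(x,\beta)=\sup_{p\in H}[\langle p,\beta\rangle-\mathcal H(x,p)]$. Then $X^\delta$ satisfies the LDP in $C([0,T];H)$ with speed $1/\delta$ and good rate function*

$$I_X(\varphi)=\int_0^TL(\varphi_t,\beta_t)\,dt$$

*if $\varphi_t=S_1(t)x_0+\int_0^tS_1(t-s)\beta_s\,ds$ for some (necessarily unique) $\beta\in L^2(0,T;H)$, and $I_X(\varphi)=\infty$ otherwise.*

The action is not Gaussian in general. For example, if $\kappa=0$ and $|f|\le a$, then $\mathcal H(x,p)\le a\|p\|_{L^1}$. So $\mathcal H(x,\cdot)$ cannot be a quadratic polynomial with nonzero covariance.

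## 3. Preliminaries

It suffices to prove Theorem 1 along an arbitrary sequence $\delta\to0$, which we now fix. Constants $C$ do not depend on $\delta$. Replacing $(A_2,g)$ by $(A_2-1,g+y)$, we may assume $\lambda\ge1$. Then (2) holds for all $t>0$ when $i=2$, and for $t\le T$ when $i=1$.

By duality, $\|S_i(t)\|_{H\to L^\infty}\le Ct^{-\vartheta}$. Hence $\sum_k|S_i(t)e_k|^2\le Ct^{-2\vartheta}$ a.e. for any orthonormal basis $(e_k)$. Writing $[a]$ for multiplication by a bounded function $a$, we get

$$\|S_i(t)[a]\|_{HS}=\|[a]S_i(t)\|_{HS}\le Ct^{-\vartheta}\|a\|.\tag{9}$$

In particular, the $S_i(t)$ are compact and the eigenfunctions of $A_i$ are bounded. Estimate (9) also gives the usual well-posedness of (1), with continuous paths [8].

Put $\theta=(1-2\vartheta)/4$, so that $2\theta+2\vartheta<1$. Let $\|y\|_*=\|(-A_2)^\theta y\|\in[0,\infty]$. Then $\|y\|\le\|y\|_*$, and the sublevel sets of $\|\cdot\|_*$ are compact in $H$.

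### The variational formula

For a cylindrical Wiener process $W$ and a bounded Borel functional $\Phi$, the representation of [4, 6] states that

$$-\log\mathbb Ee^{-\Phi(W)}=\inf_u\mathbb E\Big[\tfrac12\int\|u\|^2+\Phi\Big(W+\int_0^\cdot u\Big)\Big].$$

The infimum is over square-integrable processes $u$ that are progressively measurable for the filtration of $W$.

Shift $(W_1,W_2)$ by $\delta^{-1/2}\int_0^\cdot(u_1,u_2)$. By Girsanov's theorem, localization and pathwise uniqueness, the solution of (1) becomes the unique solution of

$$
\begin{aligned}
dX&=\big[A_1X+F(X,Y)+\sqrt{\varepsilon/\delta}\,\sigma_1(X,Y)u_1\big]dt+\sqrt\varepsilon\,\sigma_1(X,Y)\,dW_1,\\
dY&=\delta^{-1}\big[A_2Y+G(X,Y)+\sigma_2(X,Y)u_2\big]dt+\delta^{-1/2}\sigma_2(X,Y)\,dW_2 .
\end{aligned}\tag{10}
$$

Let $Z^{\delta,u}$ be the corresponding path and occupation measure, and let $\operatorname{cost}(u)=\frac12\mathbb E\int_0^T(\|u_1\|^2+\|u_2\|^2)\,dt$. For bounded Borel $\Phi$,

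$$-\delta\log\mathbb Ee^{-\Phi(Z^\delta)/\delta}=\inf_u\big[\operatorname{cost}(u)+\mathbb E\,\Phi(Z^{\delta,u})\big].\tag{11}$$

### A continuity fact

Suppose that $\varphi^n\to\varphi$ uniformly, $\varphi$ is continuous, $\mu^n\to\mu$ in $\mathcal M$, and $\sup_n\int\|y\|^2d\mu^n<\infty$. Let $\Psi$ be continuous on $[0,t]\times H\times H$, with values in a Hilbert space and at most linear growth. Then

$$\int_{[0,t]\times H}\Psi(s,\varphi^n_s,y)\,d\mu^n\to\int_{[0,t]\times H}\Psi(s,\varphi_s,y)\,d\mu.\tag{12}$$

This follows from Skorokhod's representation and uniform integrability, since $\mu(\{t\}\times H)=0$.

### Two estimates for the fast equation

Let $X,v$ be square-integrable, progressively measurable $H$-valued processes, for any filtration with respect to which $W$ is a cylindrical Wiener process. Consider

$$dY=[A_2Y+G(X,Y)+v]\,ds+\sigma_2(X,Y)\,dW.\tag{13}$$

**Lemma 1 (energy).** *The process $\zeta_s=\int_0^sS_2(s-r)\sigma_2(X,Y)\,dW_r$ satisfies $\sup_s\mathbb E\|\zeta_s\|_*^2\le C$. Almost surely, for all $s$,*

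$$\int_0^s\|Y\|_*^2\le C\Big(\|Y_0\|^2+\int_0^s\big(1+\|X\|^2+\|v\|^2+\|\zeta\|_*^2\big)\Big).\tag{14}$$

*The constant depends only on the operators and coefficients.*

*Proof.* By (9) and the spectral theorem, $\mathbb E\|\zeta_s\|_*^2\le C\int_0^\infty r^{-2\theta-2\vartheta}e^{-r/2}dr<\infty$. The process $\tilde Y=Y-\zeta$ solves $\tilde Y'=A_2\tilde Y+G(X,\tilde Y+\zeta)+v$. By (3), the Lipschitz property of $G$ and Young's inequality,

$$\frac{d}{ds}\|\tilde Y\|^2\le-c\|(-A_2)^{1/2}\tilde Y\|^2+C\big(1+\|X\|^2+\|v\|^2+\|\zeta\|^2\big)$$

for some $c>0$. Integrate, and use $\|\tilde Y\|_*\le\|(-A_2)^{1/2}\tilde Y\|$. ∎

**Lemma 2 (stability in $L^1$).** *Let $Y,Y'$ solve (13) on an interval of length at most $R$, with the same noise and initial value, and with inputs $(X,v)$ and $(X',v')$. Then*

$$\mathbb E\int\|Y-Y'\|\le C_R(\mathfrak e+\sqrt{\mathfrak e}),\qquad \mathfrak e=\mathbb E\int\big(\|X-X'\|+\|v-v'\|_{L^1}\big).\tag{15}$$

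*The constant does not depend on the initial value.*

*Proof.* Write $G(X',Y)-G(X',Y')=\gamma\,(Y-Y')$, where $\gamma$ is a bounded, progressively measurable random field. Define $\psi$ pathwise by

$$\psi_s=\int_0^sS_2(s-r)\big[\gamma\psi+G(X,Y)-G(X',Y)+v-v'\big]dr.$$

By (2) and Gronwall's inequality, $\mathbb E\int\|\psi\|\le C_R\mathfrak e$. The remainder $D=Y-Y'-\psi$ satisfies

$$D_s=\int_0^sS_2(s-r)\gamma D\,dr+\int_0^sS_2(s-r)\big[\sigma_2(X,Y)-\sigma_2(X',Y')\big]dW_r .$$

Since $\sigma_2$ is bounded, $D$ has bounded second moments and

$$\|\sigma_2(X,Y)-\sigma_2(X',Y')\|^2\le C\big(\|D\|^2+\|\psi\|+\|X-X'\|\big).$$

Therefore (9) gives

$$\mathbb E\|D_s\|^2\le C_R\int_0^s(s-r)^{-2\vartheta}\,\mathbb E\big[\|D_r\|^2+\|\psi_r\|+\|X_r-X'_r\|\big]dr.$$

Multiply by $e^{-\alpha s}$ and integrate. For large $\alpha$ the term in $D$ is absorbed, and $\mathbb E\int\|D\|^2\le C_R\mathfrak e$. ∎

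Because (15) is uniform in the initial value, $\Lambda_R(\cdot,V)$ is continuous. Hence $\Lambda(\cdot,V)$ is upper semicontinuous and $J$ is jointly lower semicontinuous. Also, $\Lambda_R$ and $\Lambda$ are 1-Lipschitz in $V$ for the supremum norm.

## 4. The frozen control problem

An *$x$-block* is a triple $b=(R,y,v)$. Here $R\ge1$, $y\in H$, and $v$ is a square-integrable process on $[0,R]$, progressively measurable for the filtration of $W$. Let $Y$ solve (13) with $X\equiv x$ and $Y_0=y$. The *mean occupation measure*, *cost* and *defect* of $b$ are

$$m_b=\frac1R\int_0^R\operatorname{Law}(Y_s)\,ds,\qquad c_b=\frac1{2R}\mathbb E\int_0^R\Big\|\frac{v}{\sigma_2(x,Y)}\Big\|^2ds,\qquad d_b=\frac{1+\|y\|^2+\mathbb E\|Y_R\|^2}{R}.$$

The defect will control the error made by restarting a block. The variational formula, with $v=\sigma_2(x,Y)u$, gives for bounded Borel $V$

$$\frac1R\log\mathbb E\exp\int_0^RV(Y_s^{x,y})\,ds=\sup_v\,[m_b(V)-c_b].\tag{16}$$

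By Lemma 1, there is $C_0$ such that

$$m_b(\|\cdot\|_*^2)\le C_0\big(1+\|x\|^2+\|y\|^2/R+c_b\big).\tag{17}$$

**Lemma 3.** *For $x\in H$, $V\in BL(H)$, $\nu\in\mathcal P(H)$ and $\eta>0$,*

$$\sup\{m_b(V)-c_b:\ b\text{ is an }x\text{-block with }d_b\le\eta\}\ge\nu(V)-J(x,\nu).$$

*Consequently,*

$$\nu(\|\cdot\|_*^2)\le C_0\big(2+\|x\|^2+J(x,\nu)\big).\tag{18}$$

*Proof.* Let $a=\|V\|_\infty$ and $\rho>0$. Choose $V^\rho\in BL(H)$ with $-a\le V^\rho\le V$, such that $V^\rho=V$ on $\{\|y\|\le\rho/2\}$ and $V^\rho=-a$ on $\{\|y\|\ge\rho\}$. The strong Markov property at the entrance time into $\{\|y\|\le\rho\}$ gives

$$
e^{R\Lambda_R(x,V^\rho)}\le\sup_{t\le R}\ \sup_{\|y\|\le\rho}e^{-at}\,\mathbb E\exp\int_0^{R-t}V(Y^{x,y})\le\sup_{\|y\|\le\rho}\mathbb E\exp\int_0^RV(Y^{x,y}).
$$

The second inequality uses $V\ge-a$. By (16), for every large $R$ there is a block $b=(R,y,v)$ with $\|y\|\le\rho$ and

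$$m_b(V)-c_b\ge\Lambda(x,V^\rho)-1/R.$$

Then $c_b\le2a+1$. By (17), $\mathbb E\int_0^R\|Y\|^2\le C'R$ with $C'$ independent of $R$. Hence $\mathbb E\|Y_{R'}\|^2\le C'\sqrt R$ for some $R'\in[R-\sqrt R,R]$. The restriction $b'$ of $b$ to $[0,R']$ satisfies

$$d_{b'}=O(R^{-1/2}),\qquad R'\,[m_{b'}(V)-c_{b'}]\ge R\Lambda(x,V^\rho)-1-a\sqrt R .$$

Letting $R\to\infty$, the supremum in the lemma is at least $\Lambda(x,V^\rho)\ge\nu(V^\rho)-J(x,\nu)$. Now let $\rho\to\infty$.

For (18), take $\eta=1$, use (17), and let $V\in BL(H)$ increase to the lower semicontinuous function $\|\cdot\|_*^2/C_0$. ∎

Let $\mathcal T$ be the space of finite sums $p_t=\sum a_k(t)e_k$, where $a_k\in C^1[0,T]$ and the $e_k$ are eigenfunctions of $A_1$. It is dense in $L^2(0,T;H)$. For $p\in\mathcal T$ and $\mu$ with finite second moment, put

$$\ell_p(\varphi,\mu)=\langle\varphi_T,p_T\rangle-\langle\varphi_0,p_0\rangle-\int_0^T\big[\langle\varphi_t,p_t'+A_1p_t\rangle+\langle\bar F(\varphi_t,\mu_t),p_t\rangle\big]dt.$$

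**Lemma 4 (dual formulas).** *For all $(\varphi,\mu)$,*

$$\mathcal J(\varphi,\mu)=\sup_{V\in BL([0,T]\times H),\ R\ge1}\Big[\mu(V)-\int_0^T\Lambda_R(\varphi_t,V_t)\,dt\Big].\tag{19}$$

*If $\mathcal J(\varphi,\mu)<\infty$ and $\varphi_0=x_0$, then*

$$\mathcal Q(\varphi,\mu)\le\sup_{p\in\mathcal T}\Big[\ell_p(\varphi,\mu)-\frac\kappa2\int_0^T\|\bar\sigma(\varphi_t,\mu_t)p_t\|^2dt\Big].\tag{20}$$

*Proof.* The inequality $\ge$ in (19) is immediate. For the converse, note that (5) is a supremum of lower semicontinuous functions on a separable metric space. By Lindelöf's theorem it can be restricted to a countable family $V^1=0,V^2,\dots$. By monotone convergence,

$$\mathcal J=\lim_{m\to\infty}\int_0^T\max_{k\le m}\big[\mu_t(V^k)-\Lambda(\varphi_t,V^k)\big]dt.$$

For fixed $m$, the maximum is attained by $V_t=\sum_{k\le m}1_{E_k}(t)V^k$ for some measurable partition $(E_k)$. Approximate each $1_{E_k}$ in $L^1$ by Lipschitz functions, and use that $\Lambda$ is Lipschitz in $V$. Finally, $\Lambda_R\to\Lambda$ boundedly.

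Suppose the right side of (20) is $q<\infty$. Scaling $p$ gives $|\ell_p|\le\sqrt{2q}\,\|\sqrt\kappa\,\bar\sigma p\|_{L^2(0,T;H)}$. By the Riesz theorem, there is $h$ with $\frac12\int\|h\|^2\le q$ and $\ell_p=\int\langle\sqrt\kappa\,\bar\sigma h,p\rangle\,dt$ for all $p\in\mathcal T$. Read mode by mode, this is (6). ∎

## 5. Exponential tightness and the upper bound

**Proposition 5.** *For each $M>0$, the family of all $Z^{\delta,u}$ with $\operatorname{cost}(u)\le M$ is tight. There is a compact set $\mathcal K_M$, on which $\int\|y\|^2d\mu$ is bounded, such that $\mathbb P(Z^\delta\notin\mathcal K_M)\le e^{-M/\delta}$.*

*Proof.* Let $\mathcal G_a\psi(t)=\int_0^t(t-s)^{a-1}S_1(t-s)\psi_s\,ds$. Since $S_1(t)$ is compact for $t>0$, the operator $\mathcal G_a:L^q(0,T;H)\to C([0,T];H)$ is compact when $1/q<a\le1$ [8, Proposition 8.4]. In (10), write

$$X=S_1(\cdot)x_\delta+\mathcal G_1\big(F+\sqrt{\varepsilon/\delta}\,\sigma_1u_1\big)+\sqrt\varepsilon\,\zeta_1,$$

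where $\zeta_1$ is the stochastic convolution. By the factorization formula, $\zeta_1$ is a constant multiple of $\mathcal G_\theta\psi$, where

$$\psi_s=\int_0^s(s-r)^{-\theta}S_1(s-r)\sigma_1\,dW_1.$$

By (9), all moments of $\|\psi_s\|$ are bounded uniformly in $s,\delta,u$. So $\zeta_1$ is tight and $\mathbb E\sup_t\|\zeta_1\|^2\le C$.

Next,

$$\sup_{s\le t}\|X_s\|^2\le C\Big(1+\sup_s\|\zeta_1\|^2+\int_0^t\big(\|X\|^2+\|Y\|^2+\|u_1\|^2\big)\Big).$$

After rescaling time, (14) reads

$$\int_0^t\|Y\|_*^2\le C\Big(\delta\|y_\delta\|^2+\int_0^t\big(1+\|X_s\|^2+\|u_2(s)\|^2+\|\zeta_{s/\delta}\|_*^2\big)ds\Big).$$

Gronwall's inequality now yields

$$\mathbb E\Big[\sup_t\|X_t\|^2+\int_0^T\|Y\|_*^2\Big]\le C\big(1+\operatorname{cost}(u)\big).$$

Tightness follows, because $\mathcal G_1$ is compact on $L^2$ and the sets $\{\mu:\int\|y\|_*^2d\mu\le N\}$ are compact.

Choose $\mathcal K_M$ of the stated kind with $\mathbb P(Z^{\delta,u}\in\mathcal K_M)\ge\frac12$ whenever $\operatorname{cost}(u)\le M$. For $\Phi=2M1_{\mathcal K_M}$, the right side of (11) is at least $M$. Hence $\mathbb P(Z^\delta\notin\mathcal K_M)\le\mathbb Ee^{-\Phi(Z^\delta)/\delta}\le e^{-M/\delta}$. ∎

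**Proposition 6.** *For every $z=(\varphi,\mu)$,*

$$\inf_B\ \limsup_{\delta\to0}\delta\log\mathbb P(Z^\delta\in B)\le-I(z),$$

*where $B$ runs over the open neighbourhoods of $z$.*

*Proof.* The case $\varphi_0\ne x_0$ is trivial. Otherwise fix $V\in BL([0,T]\times H)$, $R\ge1$, $p\in\mathcal T$ and $\eta>0$. Take $p=0$ if $\mathcal J(z)=\infty$.

By the weak form of the slow equation, $\ell_p(Z^\delta)=\sqrt\varepsilon\int_0^T\langle\sigma_1(X^\delta,Y^\delta)p,dW_1\rangle$. The integrand is bounded, so

$$\frac{d\mathbb Q}{d\mathbb P}=\exp\frac1\delta\Big(\ell_p(Z^\delta)-\frac\varepsilon{2\delta}\int_0^T\|\sigma_1(X^\delta,Y^\delta)p\|^2dt\Big)$$

defines a probability measure. Under $\mathbb Q$, the process $W_2$ is still a cylindrical Wiener process for the full filtration $(\mathcal F_t)$.

We claim that, for small $r>0$,

$$\limsup_{\delta\to0}\delta\log\mathbb E^{\mathbb Q}\Big[e^{\mu^\delta(V)/\delta};\ \sup_t\|X^\delta_t-\varphi_t\|\le r\Big]\le\int_0^T\Lambda_R(\varphi_t,V_t)\,dt+\eta.\tag{21}$$

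Let $\hat X_t$ be the projection of $X_t^\delta$ onto the closed ball of radius $r\le1$ about $\varphi_t$. Let $\hat Y$ solve the fast equation with $\hat X$ in place of $X^\delta$. On the event in (21), $\hat Y=Y^\delta$.

Put $t_k=k\delta R$. For small $\delta$ we have $\|\hat X_t-\varphi_{t_k}\|\le2r$ on $[t_k,t_{k+1}]$. On this interval, compare $\hat Y$ in fast time with the process frozen at $\varphi_{t_k}$ and started from $\hat Y_{t_k}$. Lemma 2, applied conditionally on $\mathcal F_{t_k}$, gives

$$
\begin{aligned}
\mathbb E^{\mathbb Q}\Big[\exp\frac1\delta\int_{t_k}^{t_{k+1}}V_t(\hat Y_t)\,dt\,\Big|\,\mathcal F_{t_k}\Big]&\le e^{R\Lambda_R(\varphi_{t_k},V_{t_k})}+C_{R,V}(\sqrt r+\delta)\\
&\le\exp\big\{R\Lambda_R(\varphi_{t_k},V_{t_k})+C'_{R,V}(\sqrt r+\delta)\big\}.
\end{aligned}
$$

Iterate over the at most $T/(\delta R)$ full intervals. The remaining piece contributes a factor of at most $e^{R\|V\|_\infty}$. Since $t\mapsto\Lambda_R(\varphi_t,V_t)$ is continuous, its Riemann sums converge, and (21) follows.

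Now let

$$\Gamma(\varphi',\mu')=\mu'(V)+\ell_p(\varphi',\mu')-\frac\kappa2\int\|\sigma_1(\varphi'_t,y)p_t\|^2\,d\mu'.$$

Fix $M$. By (12), there is a neighbourhood $B$ of $z$ with $\Gamma\ge\Gamma(z)-\eta$ on $B\cap\mathcal K_M$. Shrink $B$ so that its paths lie within distance $r$ of $\varphi$. Since $\varepsilon/\delta\to\kappa$,

$$e^{\Gamma(Z^\delta)/\delta}\le e^{o(1)/\delta}\,e^{\mu^\delta(V)/\delta}\,\frac{d\mathbb Q}{d\mathbb P}$$

with a deterministic $o(1)$. Chebyshev's inequality, (21) and Proposition 5 give

$$\limsup_{\delta\to0}\delta\log\mathbb P(Z^\delta\in B)\le\max\Big\{-M,\ -\Gamma(z)+\int_0^T\Lambda_R(\varphi_t,V_t)\,dt+2\eta\Big\}.$$

Let $M\to\infty$ and $\eta\to0$, and optimize over $V,R,p$ using Lemma 4. ∎

## 6. The lower bound

Fix $z=(\varphi,\mu)$ with $I(z)<\infty$, and fix $h$ satisfying (6). Write $\mathcal J=\mathcal J(z)$. We will construct controls $u^\delta$ such that

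$$Z^{\delta,u^\delta}\to z\ \text{ in probability},\qquad\limsup_{\delta\to0}\operatorname{cost}(u^\delta)\le\mathcal J+\frac12\int_0^T\|h\|^2dt.\tag{22}$$

### 6.1. Plans

An *$\eta$-plan* $\pi$ is a finite partition of $[0,T)$ into intervals $T_j=[a_j,a_{j+1})$, together with points $x_j\in H$ and $x_j$-blocks $b_j=(R_j,y_j,v_j)$ such that

$$d_{b_j}\le\eta,\qquad \sup_{t\in T_j}\|x_j-\varphi_t\|\le\eta .$$

In particular $R_j\ge1/\eta$. Let $Y_j$ be the process of $b_j$. Define

$$x_\pi=\sum_j1_{T_j}x_j,\qquad \mu_\pi=\sum_j1_{T_j}(t)\,m_{b_j}(dy)\,dt,\qquad c_\pi=\sum_j|T_j|\,c_{b_j}.$$

**Lemma 7.** *There are $(1/k)$-plans $\pi_k$ with $\mu_{\pi_k}\to\mu$ and $\limsup_kc_{\pi_k}\le\mathcal J$.*

*Proof.* Fix $\eta>0$. We first show that, for every $V\in BL([0,T]\times H)$,

$$\sup_{\eta\text{-plans }\pi}\,[\mu_\pi(V)-c_\pi]\ge\mu(V)-\mathcal J.\tag{23}$$

Divide $[0,T)$ into $n$ equal intervals $T_j$, on each of which $\varphi$ oscillates by at most $\eta$. Choose $t_j\in T_j$ at which the integrable function $t\mapsto\mu_t(V_t)-J(\varphi_t,\mu_t)$ is at least its mean over $T_j$. Put $x_j=\varphi_{t_j}$. Lemma 3 gives an $x_j$-block $b_j$ with $d_{b_j}\le\eta$ and

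$$m_{b_j}(V_{t_j})-c_{b_j}\ge\mu_{t_j}(V_{t_j})-J(x_j,\mu_{t_j})-1/n.$$

The resulting plan has $\mu_\pi(V)-c_\pi\ge\mu(V)-\mathcal J-O(1/n)$, which proves (23).

Give the finite signed measures on $[0,T]\times H$ the weak topology induced by $BL$. On $\mathcal M$ this is the usual weak topology. Let $\mathcal C_\eta$ be the closure of

$$\{(\mu_\pi,c):\ \pi\text{ is an }\eta\text{-plan},\ c\ge c_\pi\}.$$

This set is convex. Indeed, take two $\eta$-plans and $s\in(0,1)$, and divide $[0,T)$ into $n$ equal intervals. Use the first plan on the initial fraction $s$ of each interval, and the second plan on the rest. The result is an $\eta$-plan, and as $n\to\infty$ its measure and cost converge to the convex combinations.

Suppose $(\mu,\mathcal J)\notin\mathcal C_\eta$. By the Hahn–Banach theorem, there are $V\in BL$ and $a\in\mathbb R$ with

$$\mu(V)-a\mathcal J>\sup_{(\mu',c)\in\mathcal C_\eta}[\mu'(V)-ac].$$

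Necessarily $a\ge0$. Since $c\ge0$ on $\mathcal C_\eta$, the inequality persists if $a$ is slightly increased, so we may take $a>0$. Dividing by $a$ contradicts (23). Thus $(\mu,\mathcal J)\in\mathcal C_\eta$ for every $\eta$, which proves the lemma. ∎

### 6.2. Nearly optimal controls do not concentrate

Given a plan and random fields $\Theta_j$ on $[0,R_j]\times\mathcal O$, write

$$\langle\Theta\rangle_\pi=\sum_j\frac{|T_j|}{R_j}\,\mathbb E\int_0^{R_j}\!\!\int_{\mathcal O}\Theta_j\,d\xi\,ds .$$

Then $c_\pi=\frac12\langle v^2/\sigma_2(x,Y)^2\rangle_\pi$, so $\langle v^2\rangle_{\pi_k}$ is bounded in $k$.

**Lemma 8.** *Along a subsequence,*

$$\lim_{M\to\infty}\limsup_{k\to\infty}\,\langle v^2\,1_{\{|v|>M\}}\rangle_{\pi_k}=0.$$

*Proof.* Pass to a subsequence along which $\omega(M)=\lim_k\langle v^21_{\{|v|>M\}}\rangle_{\pi_k}$ exists for every integer $M\ge1$. Let $\omega_\infty$ be the decreasing limit of $\omega(M)$. We show that removing the large values of $v$ saves a cost proportional to $\omega_\infty$, which is incompatible with (19) unless $\omega_\infty=0$.

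Fix $V\in BL([0,T]\times H)$, $R\ge1$ and integers $M<M'$. Consider the plan $\pi=\pi_k$, and put $v_j'=v_j1_{\{|v_j|\le M'\}}$. Divide $[0,R_j]$ into intervals of length $R$ and a shorter remainder. On each piece, let $Y_j'$ solve (13) with inputs $(x_j,v_j')$, starting from the value of $Y_j$ at the left endpoint.

We have $\|v_j-v_j'\|_{L^1}\le\|v_j\|^2/M'$. So on each piece, Lemma 2 bounds $\mathbb E\int\|Y_j-Y_j'\|$ by $C_RM'^{-1/2}(1+\mathbb E\int\|v_j\|^2)$. There are at most $2R_j$ pieces. Hence, uniformly in $k$,

$$\sum_j\frac{|T_j|}{R_j}\,\mathbb E\int_0^{R_j}\|Y_j-Y_j'\|\,ds\le C_RM'^{-1/2}.\tag{24}$$

Conditionally on the noise up to its left endpoint, each full piece of $Y_j'$ is the process of an $x_j$-block. By (16), for each $t\in T_j$,

$$\mathbb E\int_{\text{piece}}\Big[V_t(Y_j')-\tfrac12\|v_j'/\sigma_2(x_j,Y_j')\|^2\Big]ds\le R\Lambda_R(x_j,V_t).$$

On the remainder, bound the integrand by $\|V\|_\infty$. Sum over the pieces, divide by $R_j\ge k$, integrate over $t\in T_j$, and sum over $j$. Together with (24), this gives

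$$\mu_\pi(V)-\int_0^T\Lambda_R(x_\pi(t),V_t)\,dt\le\frac12\Big\langle\frac{v'^2}{\sigma_2(x,Y')^2}\Big\rangle_\pi+C_{R,V}\big(M'^{-1/2}+k^{-1}\big).$$

The function $\sigma_2^{-2}$ is bounded, Lipschitz and bounded away from zero. So, pointwise,

$$\frac{v'^2}{2\sigma_2(x,Y')^2}\le\frac{v^2}{2\sigma_2(x,Y)^2}-c\,v^21_{\{|v|>M'\}}+Cv^21_{\{M<|v|\le M'\}}+CM^2|Y-Y'|,$$

where $c,C>0$ depend only on $\sigma_2$. Use (24) again and let $k\to\infty$:

$$\mu(V)-\int_0^T\Lambda_R(\varphi_t,V_t)\,dt\le\mathcal J-c\,\omega(M')+C\big(\omega(M)-\omega(M')\big)+C_{R,V}M^2M'^{-1/2}.$$

Let $M'\to\infty$ and then $M\to\infty$. The right side tends to $\mathcal J-c\,\omega_\infty$. By (19), the supremum of the left side over $V$ and $R$ is $\mathcal J$, which is finite. Hence $\omega_\infty=0$. ∎

### 6.3. The auxiliary process

Fix an $\eta$-plan $\pi$. For $\delta>0$, its *restart times* are the points $\tau=a_j+i\delta R_j\in T_j$, $i\ge0$. On $[\tau,\tau+\delta R_j)\cap T_j$ put

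$$(\bar Y_t,\bar v_t)=(Y_j,v_j)\big((t-\tau)/\delta\big),$$

where the block is driven by the Wiener process $\delta^{-1/2}(W_2(\tau+\delta\,\cdot)-W_2(\tau))$. Thus we run independent copies of $b_j$ one after another, and cut the last copy at the end of $T_j$.

These processes are progressively measurable. Put $\bar x=x_\pi$ and $\bar Y_{0-}=y_\delta$. Let $\Delta\bar Y_\tau=\bar Y_\tau-\bar Y_{\tau-}$, and let $\bar\mu\in\mathcal M$ be the occupation measure of $\bar Y$.

Let $\delta\to0$ with $\pi$ fixed. By the law of large numbers, $\bar\mu\to\mu_\pi$ in probability, and $\int_0^T\|\bar Y\|^2dt\to\int\|y\|^2d\mu_\pi$ in $L^1(\Omega)$. Counting copies gives

$$\tfrac12\mathbb E\int_0^T\|\bar v/\sigma_2(\bar x,\bar Y)\|^2dt\to c_\pi,\qquad \mathbb E\iint\bar v^21_{\{|\bar v|>M\}}\to\langle v^21_{\{|v|>M\}}\rangle_\pi,$$

the latter uniformly in $M$. By the definition of the defect,

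$$\limsup_{\delta\to0}\ \delta\sum_\tau\mathbb E\|\Delta\bar Y_\tau\|^2\le2T\eta .$$

Here the finitely many cut copies contribute $O(\delta)$, and the initial jump contributes $o(1)$ because $\delta\|y_\delta\|^2\to0$.

Now take $\pi=\pi_{k(\delta)}$, where $k(\delta)\to\infty$ sufficiently slowly along the subsequence of Lemma 8. We obtain processes, depending on $\delta$, with the following properties.

**(R1)** $\bar x\to\varphi$ uniformly, $\bar\mu\to\mu$ in probability, and the variables $\int_0^T\|\bar Y\|^2dt$ are uniformly integrable.

**(R2)** $\limsup_\delta\frac12\mathbb E\int_0^T\|\bar v/\sigma_2(\bar x,\bar Y)\|^2dt\le\mathcal J$, and $\lim_M\limsup_\delta\mathbb E\iint\bar v^21_{\{|\bar v|>M\}}=0$.

**(R3)** $\delta\sum_\tau\mathbb E\|\Delta\bar Y_\tau\|^2\to0$. For small $\delta$, each half-open interval of length $\delta$ contains at most two restart times.

The last assertion holds once $\delta<\min_j|T_j|$, because $R_j\ge1$.

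Next we choose the slow control along the auxiliary process.

**Lemma 9.** *Let $N=1+\int_0^T\|h\|^2dt$. There are controls $u_1=u_1^\delta$ such that $\int_0^T\|u_1\|^2dt\le N$ a.s., $\mathbb E\int_0^T\|u_1\|^2dt\to\int_0^T\|h\|^2dt$, and*

$$\bar\varphi_t:=S_1(t)x_\delta+\int_0^tS_1(t-s)\big[F(\bar x,\bar Y)+\sqrt{\varepsilon/\delta}\,\sigma_1(\bar x,\bar Y)u_1\big]ds$$

*converges to $\varphi$ in $L^2(\Omega\times[0,T];H)$.*

*Proof.* Write $\bar\sigma=\bar\sigma(\varphi_t,\mu_t)$. Replacing $h$ by $h1_{\{\bar\sigma>0\}}$ preserves (6) and only strengthens (22), so we assume from the outset that $h=0$ where $\bar\sigma=0$. Such functions form the closure of $\bar\sigma\mathcal T$ in $L^2(0,T;H)$. Choose $p^m\in\mathcal T$ with $\bar\sigma p^m\to h$, and put $u^m=\sigma_1(\bar x,\bar Y)p^m$.

For fixed $m$, (R1), (12) and bounded convergence give

$$\int_0^T\|u^m\|^2\to\int_0^T\|\bar\sigma p^m\|^2,\qquad \mathcal G_1\big(\sigma_1(\bar x,\bar Y)u^m\big)\to\mathcal G_1(\bar\sigma^2p^m),$$

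in $L^1(\Omega)$ and in $L^2(\Omega\times[0,T];H)$ respectively. Let $m=m(\delta)\to\infty$ slowly. The two limits become $\int\|h\|^2$ and $\mathcal G_1(\bar\sigma h)$.

Let $u_1$ be $u^{m(\delta)}$, switched off when its energy reaches $N$. This does not change the limits, since

$$\mathbb E\int\|u_1-u^{m(\delta)}\|^2=\mathbb E\Big(\int\|u^{m(\delta)}\|^2-N\Big)_+\to0.$$

Finally, (12) shows that $\mathcal G_1F(\bar x,\bar Y)(t)\to\mathcal G_1\bar F(\varphi,\mu)(t)$ in probability for each $t$. The squared norms are bounded by $C(1+\int\|\bar Y\|^2)$, which is uniformly integrable. So this convergence also holds in $L^2(\Omega\times[0,T];H)$. Now use (6). ∎

### 6.4. The feedback

For a constant $K\ge1$ chosen below, let $(X,Y)$ start at $(x_\delta,y_\delta)$ and solve

$$
\begin{aligned}
dX&=\big[A_1X+F(X,Y)+\sqrt{\varepsilon/\delta}\,\sigma_1(X,Y)u_1\big]dt+\sqrt\varepsilon\,\sigma_1(X,Y)\,dW_1,\\
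dY&=\delta^{-1}\big[A_2Y+G(X,Y)+\bar v-K(Y-\bar Y)\big]dt+\delta^{-1/2}\sigma_2(X,Y)\,dW_2 .
\end{aligned}
$$

Because $\int\|u_1\|^2\le N$, this system has a unique square-integrable mild solution. This follows by Picard iteration, using the same convolution estimates as below. With $D=Y-\bar Y$, the system is (10) for the control $u^\delta=(u_1,u_2)$, where

$$u_2=\frac{\bar v-KD}{\sigma_2(X,Y)}.$$

For $\alpha>0$, put $|\psi|_\alpha^2=\mathbb E\int_0^Te^{-2\alpha t}\|\psi_t\|^2dt$.

**The fast error.** Between restart times,

$$dD=\delta^{-1}\big[(A_2-K)D+G(X,Y)-G(\bar x,\bar Y)\big]dt+\delta^{-1/2}\big[\sigma_2(X,Y)-\sigma_2(\bar x,\bar Y)\big]dW_2 .$$

The control $\bar v$ has cancelled. Also $D_{0-}=0$, and $D$ jumps by $-\Delta\bar Y_\tau$ at each restart time $\tau$.

Write the mild form using the semigroup $e^{-Ks}S_2(s)$. Apply the Cauchy–Schwarz inequality to the drift and to the sum of jumps, using the spacing in (R3). Apply (9) to the stochastic integral. We obtain

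$$
\mathbb E\|D_t\|^2\le C\sum_{\tau\le t}e^{-(t-\tau)/\delta}\,\mathbb E\|\Delta\bar Y_\tau\|^2+\frac C\delta\int_0^tk_K\Big(\frac{t-s}\delta\Big)\,\mathbb E\big[\|D_s\|^2+\|X_s-\bar x_s\|^2\big]ds,
$$

where $k_K(s)=e^{-Ks}(K^{-1}+s^{-2\vartheta})$ and $C$ does not depend on $K$. Fix $K$ so large that $C\int_0^\infty k_K\le\frac12$. Multiply by $e^{-2\alpha t}$ and integrate. By (R3), for every $\alpha>0$,

$$|D|_\alpha\le|X-\bar x|_\alpha+o(1).\tag{25}$$

**The slow error.** Put $w=\|X-\bar x\|+\|D\|$. We have

$$\big\|[\sigma_1(X,Y)-\sigma_1(\bar x,\bar Y)]u_1\big\|_{L^1}\le Cw\|u_1\|.$$

So (2) gives

$$\|X_t-\bar\varphi_t\|\le C\int_0^t(t-s)^{-\vartheta}w_s\big(1+\|u_1(s)\|\big)ds+\sqrt\varepsilon\,\|\zeta_1(t)\|,$$

where $\zeta_1$ is the stochastic convolution of the slow equation. The kernel $e^{-\alpha t}t^{-\vartheta}$ has $L^2$ norm at most $C\alpha^{\vartheta-1/2}$. Moreover, almost surely,

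$$\big\|e^{-\alpha\cdot}w\,(1+\|u_1\|)\big\|_{L^1(0,T)}\le(\sqrt T+\sqrt N)\,\|e^{-\alpha\cdot}w\|_{L^2(0,T)}.$$

Young's convolution inequality, Lemma 9 and (R1) now give

$$|X-\bar x|_\alpha\le C\alpha^{\vartheta-1/2}\big(|X-\bar x|_\alpha+|D|_\alpha\big)+o(1),$$

with $C$ independent of $\alpha$. Since $\vartheta<\frac12$, we can fix $\alpha$ large and use (25) to conclude that

$$\mathbb E\int_0^T\big(\|X-\bar x\|^2+\|D\|^2\big)dt\to0.\tag{26}$$

**The cost.** By (26), the part $KD/\sigma_2(X,Y)$ of $u_2$ tends to $0$ in $L^2(\Omega\times[0,T];H)$. For the other part and any $M$,

$$
\mathbb E\int_0^T\Big\|\frac{\bar v}{\sigma_2(X,Y)}\Big\|^2\le\mathbb E\int_0^T\Big\|\frac{\bar v}{\sigma_2(\bar x,\bar Y)}\Big\|^2+CM^2\,\mathbb E\int_0^Tw+C\,\mathbb E\iint\bar v^21_{\{|\bar v|>M\}}.
$$

Let $\delta\to0$ and then $M\to\infty$, using (26) and (R2). Together with Lemma 9, this proves the cost bound in (22).

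**Convergence.** The costs are bounded, so $X$ is tight in $C([0,T];H)$ by Proposition 5. By (26), its only possible limit is $\varphi$. For $V\in BL$, the integral $\int_0^TV_t(Y_t)\,dt$ differs from $\bar\mu(V)$ by at most $\operatorname{Lip}(V)\int_0^T\|D\|\,dt$. So the occupation measure of $Y$ converges to $\mu$ in probability. This completes the proof of (22).

### 6.5. Proof of Theorem 1

Let $O$ be an open set containing $z$. Apply (11) with $\Phi=M1_{O^c}$ and use the controls in (22):

$$\liminf_{\delta\to0}\delta\log\big(\mathbb P(Z^\delta\in O)+e^{-M/\delta}\big)\ge-\mathcal J-\frac12\int_0^T\|h\|^2dt .$$

Take $M$ large and optimize over $h$. This gives $\liminf\delta\log\mathbb P(Z^\delta\in O)\ge-I(z)$.

By Proposition 6, the upper and lower local rates at every point therefore both equal $I$. Hence $I$ is lower semicontinuous and the weak LDP holds [9, Theorem 4.1.11]. The exponential tightness in Proposition 5 upgrades this to the full LDP and shows that $I$ is good [9, Lemma 1.2.18]. ∎

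## 7. Proof of Theorem 2

Put $U_{x,p}(y)=\langle p,F(x,y)\rangle+\frac\kappa2\|\sigma_1(x,y)p\|^2$. For fixed $p$, this is continuous in $(x,y)$ and has at most linear growth.

**Step 1: the Hamiltonian.** We show that the limit (8) exists and that

$$\mathcal H(x,p)=\sup_{\nu:\ J(x,\nu)<\infty}\big[\nu(U_{x,p})-J(x,\nu)\big].\tag{27}$$

Fix $x,y,p$, and write $U=U_{x,p}$ and $U^n=(-n)\vee(U\wedge n)$. Apply Theorem 1 with $T=1$, $\delta=1/R$, $\varepsilon=0$, $f=0$, and fast coefficients $g(\xi,x(\xi),\cdot)$ and $\sigma_2(\xi,x(\xi),\cdot)$. These satisfy (B) and (C). So the time-rescaled occupation measure of $Y^{x,y}$ satisfies the LDP with rate $\int_0^1J(x,\mu_t)\,dt$. In particular, $J(x,\cdot)$ is finite somewhere. Varadhan's lemma gives

$$\lim_{R\to\infty}\frac1R\log\mathbb E\exp\int_0^RU^n(Y^{x,y}_s)\,ds=\sup_\nu\big[\nu(U^n)-J(x,\nu)\big].\tag{28}$$

Express the prelimit quantity by (16). By (17),

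$$m_b(U^n)-c_b\le C\sqrt{1+c_b}-c_b,$$

while $v=0$ gives a value of at least $-C$. So the supremum in (16) is bounded, and it can be restricted to blocks with $m_b(\|\cdot\|^2)\le C'$, uniformly in $n$ and $R\ge1$. By (18), the supremum in (28) can likewise be restricted to measures with bounded second moment.

For $n'\ge n$ we have $|U^{n'}-U^n|\le C(1+\|\cdot\|^2)/n$. Hence the prelimit quantity in (28) converges as $n\to\infty$, uniformly in $R\ge1$, and the right side of (28) converges to the right side of (27).

The same bounds applied to $|U|$ show that $\mathbb E\exp\int_0^R|U|(Y^{x,y}_s)\,ds<\infty$. By dominated convergence, the limit in $n$ of the prelimit quantity is $R^{-1}\log\mathbb E\exp\int_0^RU(Y^{x,y}_s)\,ds$. This proves (27).

**Step 2: the Lagrangian.** For $J(x,\nu)<\infty$, put

$$q(x,\nu,\beta)=\sup_{p\in H}\big[\langle p,\beta\rangle-\nu(U_{x,p})\big]=\frac12\int_{\mathcal O}\frac{(\beta-\bar F(x,\nu))^2}{\kappa\,\bar\sigma(x,\nu)^2}\,d\xi,$$

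with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. Let $\mathcal L=J+q$, and let $\mathcal L=\infty$ when $J=\infty$.

By (18) and (12), $\mathcal L$ is jointly lower semicontinuous. Its sublevel sets in $\nu$ are tight, uniformly for bounded $x$ and all $\beta$. It is convex in $(\nu,\beta)$. Hence $\tilde L(x,\beta)=\inf_\nu\mathcal L(x,\nu,\beta)$ is attained, lower semicontinuous and convex in $\beta$. A minimizer can be chosen as a Borel function of $(x,\beta)$, by the selection theorem for lower semicontinuous functions on $\sigma$-compact sets [2].

Since $p\mapsto\nu(U_{x,p})$ is convex and continuous, (27) gives

$$\sup_\beta\big[\langle p,\beta\rangle-\tilde L(x,\beta)\big]=\sup_\nu\big[\nu(U_{x,p})-J(x,\nu)\big]=\mathcal H(x,p).$$

By the Fenchel–Moreau theorem, $\tilde L=L$.

**Step 3: contraction.** By Theorem 1 and the contraction principle, $X^\delta$ satisfies the LDP with good rate function $\inf_\mu I(\varphi,\mu)$. By (6), this is infinite unless $\varphi=S_1(\cdot)x_0+\mathcal G_1\beta$ for some $\beta\in L^2(0,T;H)$. In that case, minimizing over $h$ pointwise gives

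$$I(\varphi,\mu)=\int_0^T\mathcal L(\varphi_t,\mu_t,\beta_t)\,dt.$$

Choosing $\mu_t$ to be the measurable minimizer from Step 2 gives $\inf_\mu I(\varphi,\mu)=\int_0^TL(\varphi_t,\beta_t)\,dt$. ∎
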